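\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ER}{\texorpdfstring{\ensuremath{\exists\mathbb{R}}}{ER}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\Train}{\textnormal{\textsc{Train-F2NN}}}
\newcommand{\ETR}{\textnormal{\textsc{ETR}}}
\newcommand{\ETRINV}{\textnormal{\textsc{ETR-Inv}}}
\newcommand{\SQRT}{\textnormal{\textsc{SqrtSum}}}
\DeclareMathOperator{\ReLU}{ReLU}

\title{Training Fully Connected Neural Networks\\ with a Single Input is \ER-Complete}
\author{Claude}
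\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of training a fully connected two-layer ReLU network on one-dimensional data with vector-valued labels.
Our main result is that deciding whether the data can be fit exactly is \ER-complete.
This answers a question of Bertschinger, Hertrich, Jungeblut, Miltzow and Weber [NeurIPS 2023], whose reduction needs two inputs.
In contrast, a fit with at most two more hidden neurons than the optimum can be found in polynomial time.
We also show that every real algebraic number can be forced into the field of the weights with one input and two outputs, which is optimal in both dimensions.
Our hardness proof uses a growing number of outputs.
For the absolute loss, we prove that a constant number of outputs suffices if and only if the existential theory of the reals is \ER-hard on systems of some bounded pathwidth.
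\end{abstract}

\section{Introduction}

To train a neural network is to solve a system of nonlinear constraints in real unknowns, so the natural upper bound on its complexity is the class \ER.
Abrahamsen, Kleist and Miltzow~\cite{AKM} showed that this bound is attained by specially designed architectures.
Bertschinger, Hertrich, Jungeblut, Miltzow and Weber~\cite{BHJMW} showed that it is attained by fully connected two-layer ReLU networks with two inputs and two outputs.
With a single output the problem is in \NP, by the algorithm of Arora, Basu, Mianjy and Mukherjee~\cite{ABMM}.
This leaves the case of a single input and several outputs, which is posed as an open question in~\cite{BHJMW}.

The reduction in~\cite{BHJMW} is planar by nature.
Each variable occupies a stripe of the input plane, and variables interact where their stripes cross.
Nothing crosses on a line.
There, the network is a linear spline, and every knot affects only the neighboring second differences of the data.
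Indeed, we show that a spline with the fewest knots can be found in polynomial time.

Nevertheless, we prove that training with one input is \ER-complete.
A ReLU neuron can face left or right, and the two choices differ by an affine function.
The sum of these affine functions is prescribed by the data.
We use this single global condition to impose an arbitrary linear system on variables that are stored far apart on the line.

\paragraph{Outline}
Section~\ref{sec:prelim} fixes the definitions and Section~\ref{sec:results} states the results.
Section~\ref{sec:discussion} discusses their scope, and Section~\ref{sec:related} reviews earlier work.
After an informal overview in Section~\ref{sec:ideas}, we prove \ER-membership, \ER-hardness and algebraic universality in Sections~\ref{sec:membership}, \ref{sec:hardness} and~\ref{sec:universality}.
Section~\ref{sec:bounded} treats a bounded number of outputs.

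\section{Preliminaries}
\label{sec:prelim}

\paragraph{Neural Networks}
We use the model of~\cite{BHJMW}.
A fully connected two-layer ReLU network with one input, $m$ hidden neurons and $k$ outputs computes
\[
 f(x)=\sum_{i=1}^m c_i\,\ReLU(v_ix+b_i),\qquad v_i,b_i\in\R,\quad c_i\in\R^k,
\]
where $\ReLU(x)=x_+=\max\{0,x\}$.
We also consider two variants.
An \emph{output bias} adds a trainable constant vector to $f$, and a \emph{skip connection} adds a trainable affine map $\R\to\R^k$.
Neither is present unless we say so.

\begin{definition}
An instance of \Train{} consists of an architecture (so $m$ is given in unary), a finite set of rational data points $(x;y)$, a rational target error $\gamma\ge0$ and a loss function.
The question is whether some real weights and biases achieve total loss at most $\gamma$.
\end{definition}

As in~\cite{BHJMW}, the loss is nonnegative, is computable in polynomial time on a real RAM, and vanishes exactly when $f(x)=y$.
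For $\gamma=0$ the question is therefore whether the network can \emph{fit} the data exactly.
The \emph{absolute loss} is $\|f(x)-y\|_1$ and the \emph{squared loss} is $\|f(x)-y\|_2^2$.

\paragraph{Existential Theory of the Reals}
The class \ER{} consists of the problems that have a polynomial-time many-one reduction to \ETR, the solvability over $\R$ of a Boolean combination of polynomial equations and inequalities with integer coefficients.
Solvability of a system of quadratic equations is \ER-complete; see~\cite{SCM} for background.
Our main reduction starts from the following problem.

\begin{theorem}[\ETRINV~\cite{AAM}]
\label{thm:etrinv}
It is \ER-complete to decide whether a system of constraints $X+Y=Z$ and $XY=1$ has a solution with all variables in $[\frac12,2]$.
\end{theorem}

The constraint $X=1$, which is also allowed in~\cite{AAM}, is equivalent to $X\cdot X=1$ on this range.

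Consider an ordered list of polynomial equations of degree at most two with rational coefficients.
A variable is \emph{alive} from the first to the last equation containing it.
The \emph{width} of the list is the largest number of variables alive at one equation.
For the best order, this is one more than the pathwidth of the graph that joins variables occurring in a common equation.
We write $\ETR_w$ for solvability over $\R$ of lists of width at most $w$.

Finally, \SQRT{} asks whether $\sum_i\sqrt{s_i}\le S$ for given positive integers $s_i$ and $S$.
Its membership in \NP{} is a long-standing open question~\cite{GGJ,ABKM}.

\section{Results}
\label{sec:results}

Our main result answers the question from~\cite{BHJMW}.

\begin{theorem}
\label{thm:main}
\Train{} is \ER-complete, even if
\begin{itemize}[nosep]
\item there is only one input neuron,
\item the data points lie at consecutive integers, and there are $O(m)$ of them,
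\item the labels are integer vectors with entries of absolute value $O(m)$,
\item the target error is $\gamma=0$, and the activation function is $\ReLU$.
\end{itemize}
The same holds for networks with an output bias.
\end{theorem}

The entire difficulty lies in the last two hidden neurons.

\begin{theorem}
\label{thm:poly}
Given data with distinct one-dimensional inputs and labels in $\Q^k$, we can compute in polynomial time the least number $\mu$ of hidden neurons with which a network with a skip connection fits the data.
We can also compute a fitting network without a skip connection that has $\mu+2$ hidden neurons.
\end{theorem}

Algebraic universality was shown in~\cite{BHJMW} for two inputs and two outputs.
We remove one input without adding any output.

\begin{theorem}
\label{thm:universality}
For every real algebraic number $\alpha$ there is an instance of \Train{} with one input, two outputs and $\gamma=0$ with the following property:
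it has a solution with weights and biases in a subfield $\F\subseteq\R$ if and only if $\alpha\in\F$.
\end{theorem}

One output is not enough for this.
With one output, we may normalize the $c_i$ to $\pm1$ and fix which neurons are active on which data points.
Exact fitting then becomes a rational linear program~\cite{ABMM}, so every yes-instance has a rational solution.

Our last result locates the complexity for a bounded number of outputs.

\begin{theorem}
\label{thm:bounded}
There are the following polynomial-time many-one reductions, where all networks have one input and use $\ReLU$.
\begin{enumerate}[label=(\alph*),nosep]
\item \SQRT{} reduces to \Train{} with two outputs and $\gamma=0$.
\item \Train{} with $k$ outputs and the absolute or squared loss reduces to $\ETR_{O(k)}$.
\item $\ETR_w$ reduces to \Train{} with $O(w)$ outputs and the absolute loss. This reduction remains correct if a skip connection is allowed.
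\end{enumerate}
In particular, for the absolute loss, training with one input is \ER-hard for some fixed number of outputs if and only if $\ETR_w$ is \ER-hard for some fixed $w$.
\end{theorem}

\section{Discussion}
\label{sec:discussion}

\paragraph{Number of Input Neurons}
The number of inputs in Theorem~\ref{thm:main} is the smallest possible.
Together with~\cite{BHJMW}, it shows that training is \ER-complete for every fixed input dimension when the output dimension is unrestricted.

\paragraph{Number of Output Neurons and Labels}
The strongest conceivable statement would be \ER-completeness with one input and two outputs.
We neither prove nor refute it: in Theorem~\ref{thm:main}, the number of outputs grows with the instance.
Theorem~\ref{thm:bounded} shows what a resolution would entail.
Membership in \NP{} would put \SQRT{} into \NP.
Hardness would make $\ETR_w$ \ER-hard for some fixed $w$, and we know of no proof of that.
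The same obstacle applies to keeping a constant number of labels as in~\cite{BHJMW}, since $s$ labels span at most $s$ dimensions.

\paragraph{Skip Connections and Target Error}
By Theorem~\ref{thm:poly}, a skip connection makes exact fitting easy, so Theorem~\ref{thm:main} cannot extend to that variant unless $\mathsf{P}=\ER$.
Hardness returns once $\gamma>0$ is allowed.
The reduction in Theorem~\ref{thm:bounded}(c) is polynomial even for unbounded $w$.
Thus training with one input and the absolute loss is \ER-complete with or without a skip connection.

\section{Related Work}
\label{sec:related}

\paragraph{Complexity of Neural Network Training}
The closest work is~\cite{BHJMW}, which builds on~\cite{AKM}.
We take three ideas from it: storing a variable in the slope of a linear piece, obtaining an inversion from a breakpoint shared by two outputs, and using data points that leave some outputs unconstrained.
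Our gadgets and the way they communicate are different.
Froese and Hertrich~\cite{FH} prove \NP-hardness for two inputs and one output.
Myrisiotis~\cite{Myr} gives polynomial-time algorithms for every fixed architecture with one output.

\paragraph{Univariate Networks and Splines}
The description of second differences by hat functions is classical~\cite{deBoor}.
For scalar labels, sparsest piecewise linear interpolants were found by Debarre, Denoyelle, Unser and Fageot~\cite{DDUF}; see also~\cite{ADU}.
Theorem~\ref{thm:poly} is a vector-valued counterpart.
Nakhleh, Shenouda and Nowak~\cite{NSN} study univariate networks with several outputs, but minimize the norm of the weights instead of the number of neurons.

\paragraph{Existential Theory of the Reals}
The compendium~\cite{SCM} surveys \ER-complete problems.
The classical upper bound is $\mathsf{PSPACE}$~\cite{Canny}, and containment in the counting hierarchy has been announced recently~\cite{Mei,OpenAI}.
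In Section~\ref{sec:bounded} we scale variables by a doubly exponentially small number and recover squaring from a linear fractional map.
Both steps follow the proof of Theorem~\ref{thm:etrinv} in~\cite{AAM}; we additionally keep track of the width.

\section{Proof Ideas}
\label{sec:ideas}

\paragraph{Variables and Inversion}
We describe the data by its changes of slope, which we call bends.
A gadget consists of four consecutive bends in a two-dimensional subspace of the output space.
It needs three neurons, and then exactly one degree of freedom $a$ remains.
The middle neuron contributes to two bends, and its two contributions must be parallel.
This forces both $a$ and $1/a$ to appear in its output weights.

\paragraph{Linear Dependencies}
Flipping a neuron from right-facing to left-facing changes none of the bends.
It does change the slope of the network at the far left, which the data prescribes.
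If exactly the middle neurons are flipped, each output therefore imposes one linear equation on all the values $a$ and $1/a$.
We choose its coefficients through the subspaces of the gadgets.

\paragraph{Reduction}
The training algorithm chooses which neurons to flip, so we have to force its choice.
We give each neuron a large constant contribution, such that no wrong choice can be compensated by the bounded variables.

\section{\ER-Membership}
\label{sec:membership}

\begin{proposition}[\cite{AKM,BHJMW}]
\label{prop:membership}
\Train{} is in \ER.
\end{proposition}

Given the weights and biases, a real RAM can evaluate the total loss in polynomial time, and such a verifier suffices by~\cite{EHM}.
The argument also covers output biases and skip connections.

\section{\ER-Hardness}
\label{sec:hardness}

We first determine how many neurons a data set needs, which also proves Theorem~\ref{thm:poly}.
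We then describe the gadget and assemble the reduction.

\subsection{Geometry of Networks with One Input}

A neuron with $v_i\ne0$ has the \emph{knot} $t_i=-b_i/v_i$ and the \emph{jump} $u_i=|v_i|c_i$.
If $v_i>0$, it contributes $u_i(x-t_i)_+$ to $f$.
If $v_i<0$, we call it \emph{flipped}, and it contributes
\[
 u_i(t_i-x)_+=u_i(x-t_i)_+-u_i(x-t_i).
\]
A neuron with $v_i=0$ is constant and has no knot.

Let the data be $(x_0;y_0),\dots,(x_{n+1};y_{n+1})$ with $x_0<\dots<x_{n+1}$.
Its \emph{base line} $L$ is the affine map through the first two data points, and its \emph{bends} are
\[
 d_j=\frac{y_{j+1}-y_j}{x_{j+1}-x_j}-\frac{y_j-y_{j-1}}{x_j-x_{j-1}}\in\R^k,\qquad j=1,\dots,n.
\]
For given inputs $x_j$, every choice of base line and bends corresponds to exactly one sequence of labels.

Let $h_j$ be the hat function that is $1$ at $x_j$, vanishes outside $(x_{j-1},x_{j+1})$, and is affine on the two gaps next to $x_j$.
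The $j$-th bend of the function $(x-t)_+$ is $h_j(t)$, and affine maps have zero bends.
Hence $f$ fits the data if and only if it agrees with $L$ at $x_0$ and $x_1$, and
\begin{equation}
\label{eq:bends}
 d_j=\sum_i h_j(t_i)\,u_i\qquad(j=1,\dots,n).
\end{equation}
We call $h_j(t_i)u_i$ the \emph{share} of knot $i$ at $x_j$.
The knot \emph{touches} the index $j$ if $h_j(t_i)>0$.

Let $1\le j<n$.
A knot $t=(1-\theta)x_j+\theta x_{j+1}$ with $\theta\in[0,1]$ and jump $u$ has the shares $s=(1-\theta)u$ at $x_j$ and $s'=\theta u$ at $x_{j+1}$, and no others.
Thus two vectors are the shares of a knot in $[x_j,x_{j+1}]$ if and only if they are nonnegative multiples of a common vector.
Moreover,
\begin{equation}
\label{eq:shares}
 u\,(x-t)=s\,(x-x_j)+s'\,(x-x_{j+1}).
\end{equation}

\begin{definition}
A \emph{window} is a nonempty set $W\subseteq\{1,\dots,n\}$ of consecutive indices.
It is \emph{balanced} if $\sum_{j\in W}(-1)^j\omega_jd_j=0$ for some reals $\omega_j>0$.
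We denote by $\nu$ the largest number of pairwise disjoint balanced windows.
\end{definition}

\begin{lemma}
\label{lem:count}
The least number of knots in a solution of \eqref{eq:bends} is $n-\nu$.
In a solution with exactly $n-\nu$ knots, every knot touches some index, and there are $\nu$ disjoint balanced windows $W$ that are touched by exactly $|W|-1$ knots each.
\end{lemma}

\begin{proof}
Take any solution.
Join the indices $j$ and $j+1$ if there is a knot in $(x_j,x_{j+1})$.
The connected components are windows, and no knot touches two of them.
A component $W$ is touched by at least $|W|-1$ knots; call it \emph{tight} if equality holds.

The knots touching a tight component lie one in each of its open gaps.
Choose $\omega_j>0$ successively such that $\omega_jh_j(t)=\omega_{j+1}h_{j+1}(t)$ for the knot $t\in(x_j,x_{j+1})$.
By \eqref{eq:bends}, the two shares of every knot cancel in $\sum_{j\in W}(-1)^j\omega_jd_j$.
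So tight components are balanced, and there are at most $\nu$ of them.
Summing over all components gives the lower bound $n-\nu$ and the statement about equality.

Conversely, fix $\nu$ disjoint balanced windows.
For each index $j$ outside them, put a knot with jump $d_j$ at $x_j$.
For a window $\{p,\dots,q\}$ among them, with weights $\omega_j$, let
$s_j=\omega_j^{-1}\sum_{i=p}^j(-1)^{j-i}\omega_id_i$.
For $p\le j<q$, put a knot in $(x_j,x_{j+1})$ with shares $s_j$ and $(\omega_j/\omega_{j+1})s_j$.
We have $s_p=d_p$ and $s_q=0$, and $(\omega_{j-1}/\omega_j)s_{j-1}+s_j=d_j$ for $p<j\le q$.
So \eqref{eq:bends} holds with $n-\nu$ knots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
We may assume that there are at least three data points.
A skip connection turns any solution of \eqref{eq:bends} into an exact fit, so $\mu=n-\nu$.
Whether a window is balanced is a linear program, as we may require $\omega_j\ge1$.
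We test all $O(n^2)$ windows and find a largest disjoint family greedily.
The proof of Lemma~\ref{lem:count} then gives rational knots and jumps.
On the data, the skip connection can be replaced by the two neurons $\ReLU(x-x_0)$ and $\ReLU(1)$.
\end{proof}

\subsection{The Gadget}

A \emph{gadget} is specified by linearly independent vectors $e,e'\in\Q^k$, a rational \emph{range} $[l,r]$ with $0<l<r$, and positive rational \emph{tags} $A,P,B$.
It occupies four consecutive inputs $\zeta_0<\zeta_1<\zeta_2<\zeta_3$.
The first row of the following table defines its bends.
The other rows list the shares of three neurons for a \emph{value} $a\in[l,r]$, where we write $\bar a=1/a$.
\begin{center}
\begin{tabular}{lcccc}
\toprule
 & $\zeta_0$ & $\zeta_1$ & $\zeta_2$ & $\zeta_3$\\
\midrule
bend & $Ae$ & $re+e'/P$ & $Pe+e'/l$ & $Be'$\\
\midrule
first neuron & $Ae$ & $(r-a)e$ & & \\
middle neuron & & $ae+e'/P$ & $Pe+\bar ae'$ & \\
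last neuron & & & $(1/l-\bar a)e'$ & $Be'$\\
\bottomrule
\end{tabular}
\end{center}
In each column the shares add up to the bend.
The two shares of each neuron are nonnegative multiples of a common vector; for the middle neuron, $Pe+\bar ae'=(P/a)(ae+e'/P)$.
So for every $a\in[l,r]$ such knots exist, and the knots and jumps are rational functions of $a$ over $\Q$.
The three jumps are
\begin{equation}
\label{eq:jumps}
 (A+r-a)\,e,\qquad (P+a)\,e+(1/P+\bar a)\,e',\qquad (B+1/l-\bar a)\,e'.
\end{equation}

A data set is a \emph{gadget sequence} if its bends consist of $G$ gadgets, with two zero bends between consecutive gadgets and two zero bends at either end.
It has $6G+4$ data points.

\begin{lemma}
\label{lem:gadget}
For a gadget sequence, every solution of \eqref{eq:bends} has at least $3G$ knots.
If it has exactly $3G$, then each gadget has three knots, whose shares are as in the table for some value $a\in[l,r]$.
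\end{lemma}

\begin{proof}
Any two consecutive bends of a gadget are linearly independent; for the middle pair this uses $r\ne l$.
So a balanced window inside a gadget has at least three indices, and a gadget does not contain two disjoint ones.
Let $Z$ be the number of zero bends, so that $n=4G+Z$.
Every balanced window contains a zero bend or lies inside a gadget.
Hence $\nu\le Z+G$, and Lemma~\ref{lem:count} gives the lower bound $3G$.

Suppose that there are exactly $3G$ knots.
Then $\nu=Z+G$.
The windows from Lemma~\ref{lem:count} must be one window inside each gadget, and $Z$ windows with exactly one zero bend each.
Consider a window of the second kind.
It cannot extend towards the neighboring zero bend.
On the other side it contains at most one index of a gadget, because the other three are taken.
A window with exactly one nonzero bend is not balanced, so our window is a singleton, and no knot touches it.
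Thus every knot lies in the interval $[\zeta_0,\zeta_3]$ of some gadget.
Each gadget needs three knots, by Lemma~\ref{lem:count} applied to its four bends.
So each has exactly three.

Fix a gadget.
Its outer bends are nonzero, so one knot lies in $[\zeta_0,\zeta_1)$ and one in $(\zeta_2,\zeta_3]$.
If the remaining knot were in $[\zeta_0,\zeta_1)$, the bends at $\zeta_2$ and $\zeta_3$ would be shares of a single knot, and hence parallel.
The case $(\zeta_2,\zeta_3]$ is symmetric.
So the remaining knot lies in $[\zeta_1,\zeta_2]$.

The first knot now has share $Ae$ at $\zeta_0$.
Its share at $\zeta_1$ is therefore $(r-a)e$ for some $a\le r$.
Likewise, the last knot has share $(1/l-a')e'$ at $\zeta_2$ for some $a'\le1/l$.
This leaves the shares $ae+e'/P$ and $Pe+a'e'$ for the middle knot.
Both are nonzero, so the second is $\kappa$ times the first for some $\kappa>0$.
Comparing coefficients gives $a=P/\kappa>0$ and $a'=\kappa/P=1/a$.
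Finally, $a'\le1/l$ yields $a\ge l$.
\end{proof}

Consider a network with $3G$ hidden neurons whose knots and jumps are as in Lemma~\ref{lem:gadget}, and let $F$ be its set of flipped neurons.
All knots lie to the right of $x_1$.
Hence the network fits the gadget sequence if and only if
\begin{equation}
\label{eq:global}
 \sum_{i\in F}u_i\,(x-t_i)=-L(x)\qquad\text{for all }x.
\end{equation}
With an output bias, only the slopes of the two sides have to agree.

\subsection{Global Construction}

Fix an instance of \ETRINV{} with $N$ variables.
We first reduce to networks with an output bias.
\begin{description}
\item[Variables]
Each variable $X$ gets two gadgets with range $[\frac12,2]$.
The first has tags $(A,P,B)=(4,8,4)$ and value $a_X$.
Its \emph{twin} has tags $(16,32,16)$ and value $a_X^*$.
So $G=2N$.

\item[Outputs]
There is one output for each of the following linear forms:
\[
\begin{array}{ll}
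 a_X-a_X^*\quad\text{and}\quad \bar a_X-\bar a_X^* & \text{for each variable }X,\\
 a_X+a_Y-a_Z & \text{for each constraint }X+Y=Z,\\
 a_X-\bar a_Y & \text{for each constraint }XY=1.
\end{array}
\]
Regard the values $a_g$ and $\bar a_g$ of all gadgets $g$ as independent symbols.
Define the integer vectors $e_g,e'_g$ such that $\sum_g(a_ge_g+\bar a_ge'_g)$ is the vector of these forms.
The two outputs of a variable show that $e_g$ and $e'_g$ are linearly independent.

\item[Data]
Take the gadget sequence with inputs $x_j=j$ and base line
\[
 L(x)=-x\sum_g\bigl(P_ge_g+e'_g/P_g\bigr).
\]
\end{description}

\begin{lemma}
\label{lem:reduction}
A network with $3G$ hidden neurons and an output bias can fit this data if and only if the \ETRINV{} instance has a solution.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gadget} and \eqref{eq:global}, a fit exists if and only if there are values in $[\frac12,2]$ and a set $F$ with
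\begin{equation}
\label{eq:slope}
 \sum_{i\in F}u_i=\sum_g\bigl(P_ge_g+e'_g/P_g\bigr).
\end{equation}
If $F$ is the set of middle neurons, then by \eqref{eq:jumps} this says that all the linear forms vanish.
That is the case if and only if $a_X^*=a_X$ for all $X$ and the assignment $X\mapsto a_X$ satisfies all constraints.

It remains to show that \eqref{eq:slope} allows no other set $F$.
Fix a variable and drop it from the notation.
Let $\varepsilon_1,\varepsilon_2,\varepsilon_3\in\{0,1\}$ indicate which neurons of its first gadget are in $F$, and define $\varepsilon_i^*$ likewise for the twin.
In the output of the form $a-a^*$, equation \eqref{eq:slope} reads
\[
 4\varepsilon_1-8(1-\varepsilon_2)-16\varepsilon_1^*+32(1-\varepsilon_2^*)
 =\bigl[\varepsilon_1^*(2-a^*)+\varepsilon_2^*a^*\bigr]-\bigl[\varepsilon_1(2-a)+\varepsilon_2a\bigr].
\]
Both brackets lie in $[0,2]$ and the left side is a multiple of $4$, so the left side is zero.
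A nonempty signed sum of distinct powers of two is nonzero.
Hence $\varepsilon_1=\varepsilon_1^*=0$ and $\varepsilon_2=\varepsilon_2^*=1$.
The output of the form $\bar a-\bar a^*$ now gives
\[
 4\varepsilon_3-16\varepsilon_3^*=\bigl[\bar a^*+\varepsilon_3^*(2-\bar a^*)\bigr]-\bigl[\bar a+\varepsilon_3(2-\bar a)\bigr],
\]
and the same argument shows $\varepsilon_3=\varepsilon_3^*=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership is Proposition~\ref{prop:membership}.
The construction takes polynomial time and uses $3G$ hidden neurons and $6G+4$ data points.
Each output involves at most three gadgets.
So in each output there are $O(1)$ nonzero bends, and these bends and the slope of $L$ are bounded multiples of $1/32$.
After multiplication by $32$, the labels are integers of absolute value $O(G)$.
With Lemma~\ref{lem:reduction}, this proves the theorem for networks with an output bias.

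To remove the output bias, add one hidden neuron and one output in which every label is $1$.
A solution with an output bias gives a solution of the new instance, by letting the new neuron be $\ReLU(1)$.
Conversely, take a solution of the new instance.
The new output expresses the constant $1$, on all data points, as a linear combination of the $3G+1$ hidden neurons.
Solve this relation for a neuron with nonzero coefficient and substitute the result into the other outputs.
This gives a network with $3G$ hidden neurons and an output bias that fits the original data.
\end{proof}

\section{Algebraic Universality}
\label{sec:universality}

With two outputs, we cannot give each variable outputs of its own.
We instead force the flips by rapidly growing tags, and we use the constant term of \eqref{eq:global} as well as its slope.

\begin{lemma}
\label{lem:transfer}
For $g=1,\dots,G$, let $[\xi_g,\xi'_g]$ be pairwise disjoint rational intervals of positive length, let $e_g,e'_g\in\Q^k$ be linearly independent, let $0<l_g<r_g$ be rational, and let $\eta_g\in\{0,1\}$.
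Let $T\colon\R\to\R^k$ be a rational affine map.
We can compute in polynomial time a data set with the following property for every subfield $\F\subseteq\R$.
It is fit by a network with $3G$ hidden neurons and parameters in $\F$ if and only if there are $a_g\in[l_g,r_g]\cap\F$ with
\begin{equation}
\label{eq:transfer}
 \sum_g\Bigl(a_ge_g\,(x-\xi_g)+\eta_g\,a_g^{-1}e'_g\,(x-\xi'_g)\Bigr)=T(x)\qquad\text{for all }x.
\end{equation}
\end{lemma}

\begin{proof}
Build a gadget sequence in which gadget $g$ has $\zeta_1=\xi_g$ and $\zeta_2=\xi'_g$.
The other inputs are placed in the space between and around the intervals.
Associate the tags $A,P,B$ of a gadget with its first, middle and last neuron.
Number the neurons $1,\dots,3G$ and give neuron $i$ the tag $M^i$, for an integer $M\ge1$ chosen below.

Let $F^*$ consist of all middle neurons and the last neurons of the gadgets with $\eta_g=0$.
Denote the left side of \eqref{eq:transfer} by $S_a(x)$.
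By \eqref{eq:shares} and the table,
\[
 \sum_{i\in F^*}u_i(x-t_i)=S_a(x)+C(x)
\]
for a rational affine map $C$ that does not depend on the values $a_g$.
Take $L=-T-C$.
Then \eqref{eq:global} with $F=F^*$ is exactly \eqref{eq:transfer}.

Suppose that \eqref{eq:global} holds for some set $F$.
Comparing slopes shows that $\sum_{i\in F}u_i-\sum_{i\in F^*}u_i$ is the slope of $T-S_a$.
By \eqref{eq:jumps}, the jump $u_i$ is $M^i\hat e_i$ plus a vector that is bounded independently of $M$, where $\hat e_i$ is one of the vectors $e_g,e'_g$.
Hence, in the maximum norm,
\[
 \Bigl\|\sum_{i\in F}M^i\hat e_i-\sum_{i\in F^*}M^i\hat e_i\Bigr\|\le K
\]
for a number $K$ that is independent of $M$ and computable in polynomial time.
If $F\ne F^*$ and $j$ is the largest index on which they differ, the left side is at least
$M^{j-1}\bigl(M\min_i\|\hat e_i\|-\sum_i\|\hat e_i\|\bigr)$.
We choose $M$, of polynomial bit length, so that the factor in parentheses exceeds $K$.
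This forces $F=F^*$.

If the values lie in $\F$, so do the knots and jumps, and we may take $v_i=\pm1$.
If the parameters lie in $\F$, so do the jumps, and then the values do by \eqref{eq:jumps}.
\end{proof}

For a rational interval $I=[\xi,\xi']$ of positive length, define the rational function
\[
 \rho_I(\beta)=\frac1{\beta-\xi'}-\frac1{\beta-\xi}=\frac{\xi'-\xi}{(\beta-\xi)(\beta-\xi')}.
\]
It is positive for real $\beta\notin I$ and additive under subdivision of $I$.

\begin{lemma}
\label{lem:cone}
For every real algebraic number $\alpha$ there are pairwise disjoint rational intervals $I_0,\dots,I_s$ of positive length that avoid $\alpha$, and positive rationals $W_1,\dots,W_s$, with
$\rho_{I_0}(\alpha)=\sum_{g=1}^sW_g\,\rho_{I_g}(\alpha)$.
\end{lemma}

\begin{proof}
Let $p$ be the minimal polynomial of $\alpha$.
Let $V$ be the real vector space of complex vectors $(y_\theta)$, indexed by the roots $\theta$ of $p$, with $y_{\bar\theta}=\overline{y_\theta}$.
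For a rational interval $I\not\ni\alpha$, no endpoint is a root of $p$, so we may regard $\rho_I$ as the vector $(\rho_I(\theta))_\theta\in V$.
Let $\mathcal C$ be the convex cone generated by these vectors.
Let $\iota\in V$ have entry $1$ at $\alpha$ and $0$ elsewhere.

We claim that $\iota$ is an interior point of $\mathcal C$.
Otherwise there is a nonzero functional $\Lambda(y)=\sum_\theta c_\theta y_\theta$, with $c\in V$, that is nonnegative on $\mathcal C$ and has $c_\alpha=\Lambda(\iota)\le0$.
Put $H(\xi)=\sum_\theta c_\theta/(\theta-\xi)$, so that $\Lambda(\rho_I)=H(\xi')-H(\xi)$.
Then $H$ is nondecreasing on the rationals on either side of $\alpha$, and it tends to $0$ at $\pm\infty$.
So on the rationals we have $H\ge0$ to the left of $\alpha$ and $H\le0$ to the right.
If $c_\alpha<0$, then $H(\xi)\to-\infty$ as $\xi\uparrow\alpha$, which is impossible.
If $c_\alpha=0$, then $H$ is continuous at $\alpha$ with $H(\alpha)=0$, and monotonicity forces $H$ to vanish on the rationals.
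This gives $c=0$, a contradiction.

Consequently, $\iota$ is interior to the cone generated by finitely many $\rho_I$.
Subdividing these intervals at all their endpoints can only enlarge this cone.
Shrinking each piece slightly keeps $\iota$ in the interior and gives pairwise disjoint intervals $I_1,\dots,I_s$.

Now let both endpoints of $I_0$ approach $\alpha$ from the same side.
Then $\rho_{I_0}/\rho_{I_0}(\alpha)\to\iota$.
So eventually $I_0$ is disjoint from the other intervals and $\rho_{I_0}=\sum_gW_g\rho_{I_g}$ holds in $V$ with real $W_g\ge0$.
This identity holds modulo $p$, where it is a linear system in the $W_g$ with rational coefficients.
It therefore also has a nonnegative rational solution.
We discard the intervals with $W_g=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universality}]
Take $I_g=[\xi_g,\xi'_g]$ and $W_g$ from Lemma~\ref{lem:cone}, and put $W_0=-1$.
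The rational function $R=\sum_{g=0}^sW_g\rho_{I_g}$ vanishes at $\alpha$.
It has a pole at $\xi_0$, so it has only finitely many zeros.

Identify the output space $\R^2$ with the polynomials of degree at most one in a new variable~$z$.
We apply Lemma~\ref{lem:transfer} to the intervals $I_0,\dots,I_s$, with $\eta_g=1$, $\lambda_g=W_g/(\xi'_g-\xi_g)$ and
\begin{gather*}
 e_g=\lambda_g(z-\xi_g),\qquad e'_g=\lambda_g(z-\xi'_g),\\
 T=\sum_g\lambda_g\bigl((x-\xi_g)(z-\xi'_g)+(x-\xi'_g)(z-\xi_g)\bigr).
\end{gather*}
The substitution $a_g=(\beta_g-\xi'_g)/(\beta_g-\xi_g)$ is a bijection between the reals $\beta_g\notin I_g$ and the positive reals $a_g\ne1$.
Choose each range $[l_g,r_g]$ to avoid $1$ and to contain the value corresponding to $\beta_g=\alpha$.
Make the range for $g=0$ so small that $\alpha$ is the only zero of $R$ among the corresponding $\beta_0$.

Dropping the index $g$, we have
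\begin{align*}
 &a(x-\xi)(z-\xi)+a^{-1}(x-\xi')(z-\xi')-(x-\xi)(z-\xi')-(x-\xi')(z-\xi)\\
 &\qquad=\frac{(a-1)^2}{a}\,(x-\beta)(z-\beta)=(\xi'-\xi)\,\rho_I(\beta)\,(x-\beta)(z-\beta).
\end{align*}
So \eqref{eq:transfer} becomes the polynomial identity
\[
 \sum_{g=1}^sW_g\,\rho_{I_g}(\beta_g)\,(x-\beta_g)(z-\beta_g)=\rho_{I_0}(\beta_0)\,(x-\beta_0)(z-\beta_0).
\]
At $x=z=\beta_0$, the right side vanishes and the left side is a positive combination of the squares $(\beta_0-\beta_g)^2$.
Hence all $\beta_g$ equal $\beta_0$, and the identity reduces to $R(\beta_0)=0$.
Its unique solution within the ranges is thus $\beta_0=\dots=\beta_s=\alpha$.
The corresponding values $a_g$ lie in $\F$ if and only if $\alpha$ does.
\end{proof}

\section{A Bounded Number of Outputs}
\label{sec:bounded}

We prove the three parts of Theorem~\ref{thm:bounded} in turn.

\subsection{Sums of Square Roots}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}(a)]
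In Lemma~\ref{lem:transfer}, a variable with $\eta_g=0$ may have any rational range of positive length, since a shift can be absorbed into $T$.
For the $i$-th radicand $s_i$, let $\xi_i=2i+6$, $\xi'_i=2i+7$, $e_i=(1/\xi_i,0)$ and $e'_i=(s_i/\xi'_i,1)$.
Consider the equation
\begin{multline*}
 \sum_{i\ge1}\bigl(a_ie_i(x-\xi_i)+a_i^{-1}e'_i(x-\xi'_i)\bigr)\\
 +\bigl(\sigma_0x+\sigma_1(x-2),\ \sigma_2(x-4)+\sigma_3(x-6)\bigr)=(-2S,0).
\end{multline*}
It has the form \eqref{eq:transfer}, where $\sigma_j$ uses the interval $[2j,2j+1]$, the two unit vectors, and $\eta=0$.
Let $a_i\in[1,s_i+1]$.
The four $\sigma$-terms form a basis of the affine maps $\R\to\R^2$.
So the $a_i$ determine the $\sigma_j$, and $|\sigma_j|\le K$ for a bound $K$ computable in polynomial time.
Give $\sigma_1$ the range $[0,S]$ and the other $\sigma_j$ the range $[-K,K]$.

The first output at $x=0$ gives $\sigma_1=S-\frac12\sum_i(a_i+s_i/a_i)$.
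The largest possible value of this expression is $S-\sum_i\sqrt{s_i}$, attained at $a_i=\sqrt{s_i}$.
Hence the equation is solvable within the ranges if and only if $\sum_i\sqrt{s_i}\le S$.
\end{proof}

\subsection{From Networks to Systems of Bounded Width}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}(b)]
Let $x_1<\dots<x_n$ be the distinct inputs.
Every neuron is positive exactly on a suffix $\{x_p,\dots,x_n\}$ or on a prefix $\{x_1,\dots,x_{p-1}\}$ of them, for some $1\le p\le n$.
For each $p$ and each of the two kinds, create $m$ \emph{slots}.
A slot has variables $v,b\in\R$ and $c\in\R^k$, and a switch $\sigma$ with $\sigma^2=\sigma$ and $(1-\sigma)c=0$.
We require $vx_j+b\ge0$ on its suffix or prefix, and $vx_j+b\le0$ at the other inputs.
Let $\varphi(x)=c\,(vx+b)$.

We process the slots in order of increasing $p$.
We maintain two affine maps $\ell$ and $\ell'$, the sum of the switches, and the total loss.
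Initially $\ell'=0$ and $\ell=\ell_0$, an unknown affine map.
A suffix slot adds its $\varphi$ to $\ell$.
A prefix slot subtracts its $\varphi$ from $\ell$ and adds it to $\ell'$.
After all slots for $p$, we add the loss of the prediction $\ell(x_p)$ for each data point at $x_p$.
At the end we require that $\ell'=\ell_0$, that the switches sum to at most $m$, and that the loss is at most $\gamma$.

The condition $\ell'=\ell_0$ ensures that, after the slots for $p$, the value $\ell(x_p)$ is the output at $x_p$ of the network formed by the slots that are switched on.
So the system is solvable if and only if the instance is a yes-instance.
We write $y\ge0$ as $y=s^2$, and $y'=|y|$ as $y'^2=y^2$ together with $y'\ge0$.
Each update uses fresh variables.
Then all equations have degree at most two, and $O(k)$ variables are alive at a time.
\end{proof}

\subsection{From Systems of Bounded Width to Networks}

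Let $\psi(y)=y/(3+y)$.
A \emph{chain system} has variables $y_1,\dots,y_R$.
Each of its equations is either linear with rational coefficients or of the form $y_{i+1}=\psi(y_i)$.
The \emph{span} of an equation is the interval from its smallest to its largest index.
The \emph{overlap} of the system is the largest number of spans containing one index.

\begin{lemma}
\label{lem:chain}
From a quadratic system of width $w$ we can compute in polynomial time a chain system of overlap $O(w)$ that is solvable if and only if the given system is.
If it is solvable, it has a solution in $[-\frac18,\frac18]^R$.
\end{lemma}

\begin{proof}
We use the following standard bound~\cite{GV,SS}.
A solvable system of quadratic equations has a solution with entries of absolute value at most $2^{2^q}$, where $q$ is a fixed polynomial in its encoding length.

Prepend the equations $\varepsilon_0=\frac1{16}$ and $\varepsilon_{i+1}=\varepsilon_i^2$ for $0\le i<q$.
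Replace each original equation $p(X)=0$ by $\varepsilon_q^2\,p(Y/\varepsilon_q)=0$, which is quadratic in $(Y,\varepsilon_q)$.
This preserves solvability and increases the width by at most two.
If the new system is solvable, it has a solution with all entries in $[-\frac18,\frac18]$.

A polynomial of degree at most two is a linear combination of $1$, the averages of two (possibly equal) of its variables, and the squares of these averages.
A direct calculation shows that, whenever the three values of $\psi$ are defined,
\[
 2\psi(z)=\psi(y)+\psi(-y)\iff z=-y^2/3.
\]
Go through the equations in order, and append one \emph{block} of variables for each average of each equation.
The block starts with a copy of every variable alive at that equation.
Each copy is set equal to its copy in the previous block, if there is one.
The block ends with six variables representing $y,\psi(y),-y,\psi(-y),z,\psi(z)$, in this order.
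We impose the three $\psi$-equations, and linear equations saying that $y$ is the chosen average of the copies, that the third variable is $-y$, and that $2\psi(z)=\psi(y)+\psi(-y)$.

Each quadratic equation now becomes one linear equation in the variables $y$ and $z$ of its own blocks.
Every block meets the spans of $O(w)$ equations.
If the copies lie in $[-\frac18,\frac18]$, so do all other variables.
\end{proof}

We now encode a chain system by the positions of $m=2R+2$ knots.
Suppose that $t_j\in J_j=(j-\frac34,j-\frac14)$ for $j=1,\dots,m$.
Define positive numbers $\omega_2,\dots,\omega_m$ by $\omega_2=1$ and
\begin{equation}
\label{eq:omega}
 j-t_j=\frac{\omega_j}{\omega_{j-1}+\omega_j}\qquad(3\le j\le m).
\end{equation}
We will force $\omega_j=1$ for even $j$, and read off $y_i=\omega_{2i+1}-1$.

A \emph{test} is a finite set of points in the plane.
It has an \emph{extent} $\{p,\dots,q\}$, and all its abscissas lie in $[p-\frac14,q+\frac14]$.
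The knots \emph{pass} the test if some continuous piecewise linear function, with breakpoints among the $t_j$, goes through all its points.
Such a function is affine on $[j-\frac14,j+\frac14]$ for every integer $j$.
We use three kinds of tests.

\paragraph{Position Tests}
For $1\le j\le m$, take the points $(j-\frac34,0)$, $(j-\frac12,0)$ and $(j-\frac14,1)$, with extent $\{j-1,j\}$.
They are not collinear, so every piecewise linear function through them has a breakpoint in $J_j$.
Conversely, every choice of $t_j\in J_j$ passes.

\paragraph{Linear Tests}
Consider an equation $\sum_{j=p}^q\lambda_j\omega_j=0$ with $2\le p<q\le m$.
Put $\Delta_p=0$ and $\Delta_{j+1}=\Delta_j+(-1)^j\lambda_j$, and let $g_j=\Delta_p+\dots+\Delta_j$.
Take the points $(j,g_j)$ for $p\le j\le q$, together with $(p-\frac14,0)$ and $(q+\frac14,\,g_q+\frac14\Delta_{q+1})$.
The extent is $\{p,\dots,q\}$.

Let $s_j$ be the slope at $j$ of a function through the points $(j,g_j)$.
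The two extra points say that $s_p=0$ and $s_q=\Delta_{q+1}$.
By \eqref{eq:omega}, continuity at $t_j$ means
\[
 \omega_{j-1}(s_{j-1}-\Delta_j)+\omega_j(s_j-\Delta_j)=0.
\]
Starting from $s_p=0$, this determines all slopes, and induction gives
\begin{equation}
\label{eq:lintest}
 (-1)^j\omega_j(s_j-\Delta_{j+1})=-\sum_{i=p}^j\lambda_i\omega_i\qquad(p\le j\le q).
\end{equation}
Taking $j=q$ shows that the test is passed if and only if the equation holds.

\paragraph{Nonlinear Tests}
For an equation $y_{i+1}=\psi(y_i)$, let $j=2i+2$.
Take the points
\[
 (j-1,-\tfrac12),\quad(j-\tfrac34,-\tfrac14),\quad(j+\tfrac14,0),\quad(j+\tfrac34,\tfrac14),\quad(j+1,\tfrac12),
\]
with extent $\{j-1,j,j+1\}$.
Assume that $\omega_j=1$ and move the origin to $j$.
By \eqref{eq:omega}, the two knots next to the origin are $t=-1/(2+y_i)$ and $t'=1/(2+y_{i+1})$.
The outer points fix the lines $x+\frac12$ before $t$ and $x-\frac12$ after $t'$.
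So the test is passed if and only if $(t,t+\frac12)$, $(\frac14,0)$ and $(t',t'-\frac12)$ are collinear.
Comparing slopes, this means
\[
 \frac{-2y_i}{6+y_i}=\frac{-2y_{i+1}}{2-y_{i+1}},
\]
which is equivalent to $y_{i+1}=\psi(y_i)$.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}(c)]
Take the chain system from Lemma~\ref{lem:chain}.
We use all position tests, the linear tests for $\omega_{2i}=\omega_{2i+2}$ with $1\le i\le R$, and a nonlinear test for each $\psi$-equation.
For each linear equation $\sum_i\lambda_iy_i=\lambda_0$ with smallest index $i_0$, we use the linear test for
\[
 \sum_i\lambda_i\,\omega_{2i+1}-\Bigl(\lambda_0+\sum_i\lambda_i\Bigr)\omega_{2i_0}=0.
\]
Knots $t_j\in J_j$ pass all these tests if and only if $\omega_j=1$ for all even $j$ and $y$ solves the chain system.

Every integer lies in $O(w)$ extents.
So we can greedily color the tests with $k=O(w)$ colors such that any two extents of the same color are separated by at least one integer.
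We use one output per color; note that $k\ge2$.
Let $K$ be a large number, fixed below.
For each point $(x,g)$ of each test, create two data points $(x;y^-)$ and $(x;y^+)$.
Both labels equal $g$ in the output of the test's color.
In all other outputs, $y^-$ is $-K$ and $y^+$ is $K$.
The absolute loss of this pair is at least $\|y^+-y^-\|_1$, with equality if and only if $y^-\le f(x)\le y^+$ in every output.
Let $\gamma$ be the sum of these lower bounds, and let the network have $m$ hidden neurons.

Suppose that a network, possibly with a skip connection, has loss at most $\gamma$.
Then each output goes through all tests of its color.
The outputs have at most $m$ breakpoints altogether, so the position tests force exactly one into each $J_j$.
These knots pass all tests.
Hence the chain system is solvable.

Conversely, take a solution in $[-\frac18,\frac18]^R$.
Put $t_1=\frac12$ and $t_2=\frac32$, and define the other knots by \eqref{eq:omega}.
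Then $|t_j-(j-\frac12)|\le\frac1{30}$ for all $j$, and all tests are passed.
For a test with extent $\{p,\dots,q\}$, the passing function matters only between $t_p$ and $t_{q+1}$, where $t_0=-\infty$ and $t_{m+1}=\infty$.
For tests of one color, these closed intervals are disjoint.
We combine their functions into one output by taking the value $0$ at all remaining knots and interpolating linearly.
On an unbounded piece that no test uses, we take slope $0$.

Only the position tests for $j=1,2$ involve $(-\infty,t_1]$, and for them we use the function $4(x-t_j)_+$.
So all outputs vanish on $(-\infty,t_1]$.
Therefore $f(x)=\sum_ju_j(x-t_j)_+$ for suitable $u_j\in\R^k$, and this is a network without a skip connection.

The passing functions of position tests and nonlinear tests have bounded slopes.
Those of linear tests have slopes bounded through \eqref{eq:lintest}, as all $\omega_j\in[\frac78,\frac98]$.
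We can thus compute in polynomial time a number $K$, independent of the solution, that exceeds $\|f(x)\|_\infty$ at all data points and the absolute values of all test ordinates.
With this $K$, the loss is exactly $\gamma$.
\end{proof}

\end{document}
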